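# Exact Solution of the Neutrino Mass Matrix with Broken Scaling: Normal Hierarchy under the LMA and Dark-LMA Solutions

Claude

*Autonomous unpublished manuscript*

**Abstract**

We solve exactly the three patterns $b_1,b_2,b_3$ in which the scaling of the Majorana neutrino mass matrix is broken in one row. For given oscillation parameters, all solutions follow from the real roots of one quartic ($b_1$) or cubic ($b_2,b_3$), which is common to the large mixing angle (LMA) solution and its Dark-LMA partner. A numerical scan by Kumar, Gautam and Verma excluded the normal hierarchy in all three patterns, and excluded $b_2$ altogether. We prove that only one of the twelve combinations of pattern, hierarchy and solar solution is impossible. At the current normal-hierarchy best fit, $b_2$ is the only viable pattern. It has exactly two solutions, with $\sum m_i\simeq0.072$ and $0.078$ eV. We derive a sum rule between $\cos\delta$ and the masses, with error below $0.01$, by which the sign of $\cos\delta$ separates $b_2$ from $b_3$. We also show that under LMA any breaking of scaling, in any number of rows, must exceed 25%.

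## 1 Introduction

Neutrino oscillations require masses that the Standard Model does not supply. For Majorana neutrinos, such as those produced by the seesaw mechanism, the mass matrix contains nine observables, of which only five are well measured. Phenomenological ansätze relate the other four to them. Familiar examples are texture zeros [1] and vanishing minors [2, 3], recently re-examined in Ref. [4].

The scaling ansatz [5–7] makes the $\mu$ and $\tau$ columns of the mass matrix proportional. It predicts an inverted hierarchy (IH) with $m_3=\theta_{13}=0$, so it has to be modified [8–11]. Its equivalence to two vanishing minors was noted in Ref. [9]. A complex extension, which is a different ansatz from those treated here, permits the normal hierarchy (NH) with maximal Dirac CP violation [11].

With non-standard interactions, oscillation data admit a second solution with $\theta_{12}>45^\circ$, called Dark-LMA [12, 13]. Its consequences for zeros and minors were studied in Ref. [14]. Kumar, Gautam and Verma [15] considered three ways of breaking scaling in a single row, under both solutions. They scanned the scaling factor over $s\in(-1.5,-0.5)$ and the breaking parameter over $\epsilon\in(1,2)$. They concluded that NH is excluded, that pattern $b_2$ is excluded, and that the bound $\sum m_i<0.072$ eV [16] would exclude the other two patterns.

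Since then, the JUNO data [17] have strengthened the case for NH. NuFIT 7.0 favours it by $\Delta\chi^2=5.0$ or $14.2$, depending on the atmospheric data used [18]. Whether broken scaling admits NH is therefore decisive for the ansatz. We settle this analytically, without restricting $s$ or $\epsilon$.

Section 2 reduces each pattern to a polynomial equation. Section 3 locates the roots and derives the predictions. Section 4 contains our conclusions.

## 2 Formalism

In the charged lepton basis,
$$M=U^*\,\mathrm{diag}(\lambda_1,\lambda_2,\lambda_3)\,U^\dagger,\qquad \lambda_1=m_1,\quad\lambda_2=m_2e^{-2i\alpha},\quad\lambda_3=m_3e^{-2i(\beta+\delta)},\tag{1}$$
where $U$ is the mixing matrix in the standard parametrization. The patterns of Ref. [15] are
$$M_{k\mu}=s(1+\epsilon)M_{k\tau},\qquad M_{\ell\mu}=sM_{\ell\tau}\quad(\ell\ne k),\tag{2}$$
with $\epsilon$ real and $k=e,\mu,\tau$ for $b_1,b_2,b_3$, respectively.

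Rephasing the lepton fields leaves $\epsilon$ unchanged but changes the phase of $s$ at will. Thus $s$ can always be made real, with either sign, but it must be allowed to be complex once the convention (1) is fixed. When counting solutions we include the limiting values $s=0,\infty$ and $\epsilon=\infty$.

We write $\Delta_{ij}=m_i^2-m_j^2$, $t=\tan\theta_{12}$, $u=\cot\theta_{12}$ and
$$r=\frac{\Delta_{21}}{\Delta_{31}},\qquad D=\Delta_{31}c_{13}^2-\Delta_{21}(c_{12}^2-s_{12}^2s_{13}^2),\qquad\gamma=\frac{\Delta_{21}s_{12}c_{12}s_{13}}{D}.\tag{3}$$
Results 1–5 below hold throughout the ranges of Table 1. These contain the ranges used in Ref. [15] and the $3\sigma$ ranges of the ATM-IC23 fit of Ref. [18].

**Table 1.** Input ranges and bounds that follow from them.

| Input | Range | Consequence |
|---|---|---|
| $s_{12}^2$ (LMA), $c_{12}^2$ (Dark-LMA) | $0.275$–$0.351$ | $\min(t,u)<0.736$, $\ t+u<2.24$, $\ \lvert t-u\rvert<1.01$ |
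| $s_{13}^2$ | $0.0203$–$0.0241$ | $\tan^2\theta_{13}<0.0247$ |
| $s_{23}^2$ | $0.41$–$0.59$ | $\tan\theta_{23},\cot\theta_{23}<1.2$, $\ \lvert2\cot2\theta_{23}\rvert<0.37$ |
| $\Delta_{21}$ | $69$–$81$ meV$^2$ | $0.026<\lvert r\rvert<0.035$ |
| $m_{\max}^2-m_{\min}^2$ | $2400$–$2600$ meV$^2$ | $0.95<D/\Delta_{31}<1.006$, $\ \lvert\gamma\rvert<0.0027$ |

Let $v=(0,v_\mu,v_\tau)^T$ with $s=-v_\tau/v_\mu$, and let $e_k$ be the unit vector of flavour $k$. Eqn. (2) is equivalent to
$$Mv=x\,e_k,\qquad-\frac1\epsilon=\frac{M_{k\tau}v_\tau}{x}.\tag{4}$$
With $w=U^\dagger v$, the first equation reads $\lambda_iw_i=xU_{ki}$. No element of $U$ vanishes, so $v$ is not proportional to a column of $U$. Hence at most one $w_i$ vanishes. At most one mass vanishes as well, so $x\neq0$. It follows that all $\lambda_i$ and $w_i$ are nonzero, and
$$\lambda_i=x\,\frac{U_{ki}}{w_i}.\tag{5}$$
This is a compact form of the mass ratios of Ref. [15]. The condition $v_e=0$ is the vanishing minor $(M^{-1})_{ek}=0$.

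The remaining constraint is that $\epsilon$ be real, and it can be solved in closed form. Let $H=M^\dagger M=U\,\mathrm{diag}(m_i^2)\,U^\dagger$. Eqn. (4) gives $(Hv)_\ell=xM_{k\ell}^*$, and therefore
$$-\frac{|x|^2}{\epsilon}=H_{\tau\tau}|v_\tau|^2+v_\mu^*H_{\mu\tau}v_\tau .$$
In all three patterns, then, $\epsilon$ is real if and only if
$$\mathrm{Im}\,(v_\mu^*H_{\mu\tau}v_\tau)=0.\tag{6}$$
The element
$$H_{\mu\tau}=D\,(s_{23}c_{23}-\gamma\cos2\theta_{23}\cos\delta+i\gamma\sin\delta)\equiv|H_{\mu\tau}|e^{i\chi}\tag{7}$$
depends only on oscillation parameters. Thus $s=\sigma e^{-i\chi}$ with $\sigma$ real, and
$$1+\epsilon=\frac{H_{\mu\mu}-\sigma|H_{\mu\tau}|}{\sigma\,(|H_{\mu\tau}|-\sigma H_{\tau\tau})}.\tag{8}$$

By Eqn. (5), $m_i^2=|x|^2f_i$ with $f_i=|U_{ki}|^2/|w_i|^2$. A choice of $|x|$ reproduces both mass splittings if and only if
$$F\equiv\Delta_{32}f_1-\Delta_{31}f_2+\Delta_{21}f_3=0\qquad\text{and}\qquad f_2>f_1.\tag{9}$$
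A common positive factor in the $f_i$ is immaterial. Clearing denominators in $F$ gives the quartic
$$P_k(\sigma)=\Delta_{32}|U_{k1}|^2Q_2Q_3-\Delta_{31}|U_{k2}|^2Q_1Q_3+\Delta_{21}|U_{k3}|^2Q_1Q_2,\qquad Q_i=|U_{\mu i}-\sigma e^{i\chi}U_{\tau i}|^2.\tag{10}$$
We count its roots projectively, including $\sigma=\infty$. No $Q_i$ vanishes at a root, since a second one would then vanish too. Because $P_k$ is continuous and has the sign of $F$, every sign change of $F$ yields a root. For $k=\mu,\tau$, the point $v=e_k$ is a trivial root with $f_1=f_2=f_3$. Removing it leaves a cubic.

To locate the roots, put $v=(0,\ c_{23}z+s_{23},\ c_{23}-s_{23}z)^T$ with $z$ complex. Then
$$w_1=-(s_{12}z+c_{12}s_{13}e^{-i\delta}),\qquad w_2=c_{12}z-s_{12}s_{13}e^{-i\delta},\qquad w_3=c_{13}.\tag{11}$$
Eqn. (6) becomes a circle $\mathcal C$, which is the real axis when $\sin\delta=0$:
$$\mathrm{Im}\,z=\gamma\left[(1-|z|^2)\sin\delta+2\cot2\theta_{23}\,\mathrm{Im}(ze^{i\delta})\right].\tag{12}$$
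For $z=Ze^{i\varphi}$, with $Z$ real and $|\varphi|\le\pi/2$, this reads
$$\sin\varphi=\gamma\left[(Z^{-1}-Z)\sin\delta+2\cot2\theta_{23}\sin(\delta+\varphi)\right].\tag{13}$$
We need three properties of $\mathcal C$.

**(a)** It contains $z_0=\rho e^{-i\delta}$ and $z_\infty=-\rho^{-1}e^{-i\delta}$, where $\rho$ is the small root of $\rho=-\gamma(1-\rho^2)$. Hence $|z_0|<0.0027$ and $|z_\infty|>370$.

**(b)** At $z_\infty$ we have $|w_{1,2}|>190$, so $f_{1,2}<0.002f_3$ and $F>0$. In particular, $P_k$ does not vanish identically.

**(c)** By (a), $\mathcal C$ crosses the annulus $0.02\le|z|\le20$ in two arcs. On them $|\sin\varphi|<0.14$, so $\mathrm{Re}\,z$ has a fixed sign on each. The points $z_\mu=\cot\theta_{23}$ and $z_\tau=-\tan\theta_{23}$, which correspond to $v\propto e_\mu,e_\tau$, lie on $\mathcal C$. Thus one arc has $Z>0$ and the other $Z<0$, and $Z$ is a coordinate on each.

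Finally, the LMA and Dark-LMA solutions are partners under the map [13]
$$\theta_{12}\to\frac\pi2-\theta_{12},\qquad\delta\to\pi-\delta,\qquad\Delta_{31}\to-\Delta_{32},\tag{14}$$
which reverses the hierarchy and preserves Table 1. It sends $\gamma\to-\gamma$. Combined with $z\to z^*$, it preserves Eqn. (12) and exchanges $f_1$ with $f_2$. So $F$ is unchanged, while the inequality in Eqn. (9) is reversed. We have shown:

**Result 1.** *For given oscillation parameters, the solutions of Eqn. (2) correspond one-to-one to the real roots of $P_k$ with $f_2>f_1$. Their masses are $m_i^2=\Delta_{21}f_i/(f_2-f_1)$. Their Majorana phases follow from Eqn. (5), and $\epsilon$ from Eqn. (8). The roots with $f_2<f_1$ are the solutions for the partner parameters (14). A point and its partner together have at most four solutions in $b_1$, and at most three in $b_2$ or $b_3$.*

## 3 Analysis and Discussion

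We now apply Result 1 to each pattern.

### 3.1 $b_1$-Case

Since $\sum_iU_{ei}w_i=v_e=0$, the three lengths
$$c_{12}^2/\sqrt{f_1},\qquad s_{12}^2/\sqrt{f_2},\qquad\tan^2\theta_{13}/\sqrt{f_3}\tag{15}$$
form a triangle. Under LMA this is impossible when $f_1\le f_2\le f_3$, because $0.649>0.351+0.0247$. So LMA with NH is excluded, as is known for a vanishing $ee$ minor [2, 3].

For the other cases put $\zeta=ze^{i\delta}/s_{13}$. Up to a common factor,
$$f_1=\frac1{|1+t\zeta|^2},\qquad f_2=\frac1{|1-u\zeta|^2},\qquad f_3=\tan^4\theta_{13}.\tag{16}$$
Take IH parameters, for which $\gamma<0$ and
$$F/|\Delta_{31}|=f_2-f_1-|r|(f_1-f_3).\tag{17}$$
At $z_0$, $\zeta$ is real, small and positive, with $(t+u)\zeta=(1-\rho^2)\Delta_{21}/|D|>0.99|r|$. Hence $f_2/f_1\ge1+2(t+u)\zeta>1+|r|$, and $F(z_0)>0$.

*LMA with IH, and Dark-LMA with NH.* Take LMA parameters. For $|z|\le1$ we have $|\zeta|<7.1$, so $f_1>1/40>f_3$. For $|z|\ge1$ we have $|\zeta|>6.4$, so
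$$\sqrt{f_2/f_1}\le\frac{t^2|\zeta|+t}{|\zeta|-t}<0.75 .$$
Thus $F<0$ at $Z=\pm1$. Going round $\mathcal C$ through $z_0$, $Z=1$, $z_\infty$ and $Z=-1$, the sign of $F$ alternates. This accounts for all four roots.

The two roots with $|z|<1$ have $f_2-f_1=|r|(f_1-f_3)>0$ and are LMA solutions with IH. The two with $|z|>1$ have $f_2<f_1$ and are Dark-LMA solutions with NH. For the latter, the triangle (15) gives
$$\frac{m_1}{m_2}\le\frac{c_{12}^2}{s_{12}^2-\tan^2\theta_{13}}<0.563 .$$
Hence $m_1<6.2$ meV, $m_2<11$ meV and $m_3<51.4$ meV.

*Dark-LMA with IH.* Suppose first that $|\cos\delta|\ge0.2$. At the two points of $\mathcal C$ with $|\zeta|=0.2$, Eqn. (13) gives $|e^{i\varphi}-1|<0.097$. At one of them, therefore, $\mathrm{Re}\,\zeta<-0.0206$ and
$$|1+t\zeta|^2-|1-u\zeta|^2=(t+u)\left[2\,\mathrm{Re}\,\zeta+(t-u)|\zeta|^2\right]<0 .$$
There $f_2<f_1$ and $f_3<f_1$, so $F<0$. Since $F>0$ at $z_0$ and $z_\infty$, there are at least two roots. Both have $f_2>f_1$, because otherwise the LMA partner would have $f_1\le f_2\le f_3$.

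Suppose instead that $|\cos\delta|\le0.07$. Eqn. (12) can be written as
$$\mathrm{Re}\,\zeta=\frac{|\gamma|}{s_{13}}\left(1-s_{13}^2|\zeta|^2\right)+\frac{\cos\delta-2\gamma\cot2\theta_{23}}{\sin\delta}\,\mathrm{Im}\,\zeta ,$$
where the last coefficient has modulus below $0.072$. With $R=1+|r|$, it follows that
$$|1+t\zeta|^2-R|1-u\zeta|^2=-|r|+2(t+Ru)\,\mathrm{Re}\,\zeta+(t^2-Ru^2)|\zeta|^2\ \ge\ 0.025-0.33|\zeta|+1.28|\zeta|^2 .$$
The last quadratic has negative discriminant. So $f_2>Rf_1$ and $F>0$ on all of $\mathcal C$, and there is no root.

**Result 2.** *In $b_1$, LMA with NH is impossible. LMA with IH and Dark-LMA with NH each have exactly two solutions for every $\delta$, the latter with $\sum m_i<0.069$ eV. Dark-LMA with IH has at least two solutions if $|\cos\delta|\ge0.2$, and none if $|\cos\delta|\le0.07$.*

Thus $b_1$ survives the bound $\sum m_i<0.072$ eV under Dark-LMA. Under LMA, the pattern by itself does not correlate $\delta$ with $\theta_{23}$. Such a correlation arises only when $s$ and $\epsilon$ are restricted.

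### 3.2 $b_2$-Case

We treat $k=\mu,\tau$ together, so that the derivation also covers $b_3$. Define
$$\kappa=\frac{s_{13}}{|z_k|},\quad p=\kappa u,\quad q=\kappa t,\quad Y=\frac Z{z_k},\quad\delta_\mu=\delta,\quad\delta_\tau=\delta+\pi .\tag{18}$$
Table 1 gives
$$\kappa<0.187,\qquad p,q<0.303,\qquad0.248<p+q<0.42,\qquad|p-q|<0.19 .$$
Under LMA we also have $q<p$ and $q<0.138$. Eqns. (5) and (11) become
$$\frac{\lambda_1}{\lambda_3}=\frac{1+pe^{i\delta_k}}{Ye^{i\varphi}+pe^{-i\delta_k}},\qquad\frac{\lambda_2}{\lambda_3}=\frac{1-qe^{i\delta_k}}{Ye^{i\varphi}-qe^{-i\delta_k}}.\tag{19}$$
Put $c=\cos\delta_k$ and $c'=\cos(\delta_k+\varphi)$. With $f_3=1$ we have $f_i=n_i/d_i$ for $i=1,2$, where
$$\begin{aligned}n_1&=1+2pc+p^2,&\qquad d_1&=Y^2+2pYc'+p^2,\\ n_2&=1-2qc+q^2,& d_2&=Y^2-2qYc'+q^2.\end{aligned}\tag{20}$$
These satisfy
$$s_{12}^2n_1+c_{12}^2n_2=1+\kappa^2,\qquad s_{12}^2d_1+c_{12}^2d_2=Y^2+\kappa^2.\tag{21}$$
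At a root, $f_2-f_1=r(1-f_1)$ and $1-f_2=(1-r)(1-f_1)$. So $d_1-n_1$ and $d_2-n_2$ have the same sign, which by Eqn. (21) is that of $Y^2-1$. A root is therefore a solution for NH exactly when $|Y|>1$, and for IH exactly when $|Y|<1$.

Next we bound $h=|e^{i\varphi}-1|$, which obeys $h\le\sqrt2\,|\sin\varphi|$. Since $2\cot2\theta_{23}=z_k-z_k^{-1}$, Eqn. (13) is
$$\sin\varphi=\gamma\left[-(Y-1)\Big(z_k+\frac1{z_kY}\Big)\sin\delta+2\cot2\theta_{23}\big(\sin(\delta+\varphi)-\sin\delta\big)\right].$$
Thus $h/\sqrt2\le0.0027\,[\,1.2\,|Y-1|(1+1/|Y|)+0.37h\,]$. As $|c'-c|\le h$, we obtain
$$Y(c'-c)=(Y-1)E,\qquad|E|\le0.0046\,(1+|Y|).\tag{22}$$

*Existence.* Expanding Eqn. (20) gives
$$d_1-n_1=(Y-1)K,\qquad n_2d_1-n_1d_2=(p+q)(Y-1)L,$$
where
$$K=Y+1+2p(c+E),\qquad L=-2c(Y-\kappa^2)-(p-q)(Y+1)+2(1+\kappa^2)E .$$
Hence
$$d_1d_2F=-\Delta_{31}(Y-1)\,G,\qquad G=(p+q)L-r\,d_2K .\tag{23}$$
For $|Y|\le10$ we have
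$$|L+2c(Y-\kappa^2)|\le0.2(1+|Y|),\qquad|K-Y-1|<0.64,\qquad\big|\sqrt{d_2}-|Y|\big|<0.303 .$$
For $|c|\ge0.7$ these bounds fix the sign of $G$ at six points:

| $Y$ | $(p+q)\lvert L\rvert$ | $\lvert r\,d_2K\rvert$ | $G$ has the sign of |
|---|---|---|---|
| $\pm1/2$ | $>0.08$ | $<0.05$ | $-cY$ |
| $\pm3/2$ | $>0.38$ | $<0.36$ | $-cY$ |
| $\pm10$ | $<9.4$ | $>20$ | $-rY$ |

There is thus always a root with $|Y|<1/2$. If $rc<0$, there are two more, one in $3/2<Y<10$ and one in $-10<Y<-3/2$. These three exhaust the cubic.

**Result 3.** *Let $c=\cos\delta$ for $b_2$ and $c=-\cos\delta$ for $b_3$. Under both LMA and Dark-LMA, and in either octant of $\theta_{23}$, there are exactly two NH solutions when $c\le-0.7$. There is at least one IH solution when $|c|\ge0.7$.*

*Sum rule.* Consider any LMA solution with NH. Put $A_i=m_3^2/m_i^2$, so that $A_1>A_2>1$ and $d_i=A_in_i$. Define
$$\bar A=c_{12}^2A_1+s_{12}^2A_2,\qquad W=A_1-A_2+p^2(A_1-1)-q^2(A_2-1).$$
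Subtracting the two equations $d_i=A_in_i$ gives $2(p+q)(Yc'-\bar Ac)=W$. With Eqns. (21) and (22), this yields
$$c=-\frac{s_{12}c_{12}\,W}{2\kappa\,(\bar A-Y)}+\eta,\qquad Y=\pm\sqrt{s_{12}^2n_1A_1+c_{12}^2n_2A_2-\kappa^2},\tag{24}$$
where $\eta=(Y-1)E/(\bar A-Y)$.

To bound $\eta$, note that by Eqn. (21) the ratio $(Y^2+\kappa^2)/(1+\kappa^2)$ is a weighted mean of $A_1$ and $A_2$. The weight of $A_1$ is at most $s_{12}^2n_1\le c_{12}^2(t+\kappa)^2<c_{12}^2$. The mean is therefore at most $\bar A$, and
$$(1+\kappa^2)(\bar A-Y)\ge(Y-1)(Y-\kappa^2)>0 .$$
Since $|Y|>1$,
$$|\eta|\le0.0046\,(1+\kappa^2)\,\frac{1+|Y|}{|Y-\kappa^2|}<0.01 .$$

The same bound on the mean gives $|Y|<1.02\sqrt{\bar A}$. Also $W\ge A_1-A_2\ge\bar A\,\Delta_{21}/m_2^2$ and $\bar A\ge A_2$. Therefore
$$c<0.01-\frac{\Delta_{21}/m_2^2}{0.84\,(1+1.02\,m_2/m_3)}.\tag{25}$$
If $\sum m_i\le0.13$ eV, then $m_1<35$ meV, $\Delta_{21}/m_2^2>0.053$ and $m_2/m_3<0.61$. In that case $c<-0.02$.

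*Mass bounds.* Eqn. (19) implies $\sqrt{d_1}\le\sqrt{d_2}+p+q$, which is the usual triangle inequality for a vanishing minor. With $\sqrt{n_1}\ge1-p$ and $\sqrt{n_2}\le1+q$, it gives
$$(1+q)\frac{m_1}{m_2}+(p+q)\frac{m_1}{m_3}\ge1-p .\tag{26}$$
Equality holds for $c=-1$, $Y<0$. The left side increases with $m_1$ and is below $0.693$ at $m_1=5.7$ meV, whereas $1-p>0.697$. Hence $m_1>5.7$ meV.

By Eqn. (19), $|\arg(\lambda_2/\lambda_1)|\le2(\arcsin p+\arcsin q)<0.9$. The effective mass for $0\nu\beta\beta$ decay thus obeys
$$|M_{ee}|\ge c_{13}^2(c_{12}^2m_1+s_{12}^2m_2)\cos0.45-s_{13}^2m_3 .$$
The right side increases with $m_1$ and exceeds $4.8$ meV at $m_1=5.7$ meV.

**Result 4.** *Every LMA solution of $b_2$ or $b_3$ with NH obeys the sum rule (24) with $|\eta|<0.01$. It has $c<0.01$, and $c<-0.02$ if $\sum m_i\le0.13$ eV. It also has $\sum m_i>0.065$ eV and $|M_{ee}|>4.8$ meV.*

A vanishing minor alone leaves a two-dimensional region of the $(m_1,\delta)$ plane. The sum rule is the additional prediction of broken scaling.

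As an illustration, take the NuFIT 7.0 (ATM-IC23) best fit [18]:
$$s_{12}^2=0.3039,\quad s_{13}^2=0.02240,\quad s_{23}^2=0.480,\quad\Delta_{21}=74.51\ \text{meV}^2,\quad\Delta_{31}=2514\ \text{meV}^2,\quad\delta=207^\circ .$$
For $b_2$ this gives $p=0.21763$, $q=0.09501$ and $\gamma=0.00213$. Table 2 lists the two solutions at this $\delta$ and at $\delta=180^\circ$. The entries were evaluated by hand. Each $Y$ can be checked by substituting Eqns. (13) and (20) into $f_2-f_1=r(1-f_1)$.

**Table 2.** The NH solutions of $b_2$ under LMA. Masses are in meV.

| $\delta$ | $Y$ | $\lvert s\rvert$ | $\epsilon$ | $m_1$ | $\sum m_i$ | $\lvert M_{ee}\rvert$ |
|---|---|---|---|---|---|---|
| $207^\circ$ | $-4.62$ | $1.46$ | $-0.60$ | $8.6$ | $71.6$ | $8.9$ |
| $207^\circ$ | $3.745$ | $0.565$ | $2.04$ | $11.8$ | $77.9$ | $12.9$ |
| $180^\circ$ | $-4.87$ | $1.43$ | $-0.58$ | $7.8$ | $70.2$ | $7.6$ |
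| $180^\circ$ | $4.027$ | $0.588$ | $1.80$ | $10.5$ | $75.4$ | $12.4$ |

The third row saturates Eqn. (26), so it gives the smallest possible $\sum m_i$ at these angles and splittings. After the signs of the $e$ and $\tau$ fields are changed, the last row is
$$M\simeq\begin{pmatrix}12.351&3.065&-5.217\\3.065&30.965&-18.828\\-5.217&-18.828&32.047\end{pmatrix}\text{meV},\tag{27}$$
with eigenvalues $10.52$, $13.61$ and $51.23$ meV. This is a $b_2$ matrix with NH whose parameters, $s=-0.588$ and $\epsilon=1.80$, both lie inside the intervals of Ref. [15].

In the convention (1), the same matrix has $s=+0.588$. A scan that fixes this convention and also requires $s<0$ cannot find it, although the sign of $s$ by itself is unphysical.

### 3.3 $b_3$-Case

Results 3 and 4 apply with $\kappa=s_{13}\cot\theta_{23}$ and $c=-\cos\delta$. Under LMA with NH and $\sum m_i\le0.13$ eV, they give
$$b_2:\ \cos\delta<-0.02,\qquad\qquad b_3:\ \cos\delta>0.02 .\tag{28}$$
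Since $b_1$ is impossible in this case, a measurement of $\delta$ leaves at most one pattern. The $1\sigma$ interval $169^\circ\le\delta\le231^\circ$ [18] excludes $b_3$, but the $3\sigma$ interval does not.

Result 3 also provides $b_3$ solutions with IH at $\delta=0,\pi$, in both octants. There $z$ is real, so the ratios (19) are real and CP is conserved. The upper octant and the CP violation found for $b_3$ in Ref. [15] are therefore not required by the pattern itself.

### 3.4 Size of the breaking

The values of $\epsilon$ in Table 2 are large. To see that this is unavoidable, allow all three rows to be broken:
$$M_{\ell\mu}=s(1+\epsilon_\ell)M_{\ell\tau},\qquad\ell=e,\mu,\tau,$$
with $s$ and the $\epsilon_\ell$ complex. Let $C_\mu,C_\tau$ be the last two columns of $M$. Their Gram matrix $B$ is the $\mu\tau$ block of $H$, and the angle $\Theta$ between them satisfies
$$\sin^2\Theta=\frac{\det B}{H_{\mu\mu}H_{\tau\tau}}\ge\frac{4\det B}{(\mathrm{tr}\,B)^2}.\tag{29}$$
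The distance from $sC_\tau$ to the complex line through $C_\mu$ is $\|sC_\tau\|\sin\Theta$. It is at most $\|C_\mu-sC_\tau\|\le\max|\epsilon_\ell|\,\|sC_\tau\|$. Hence $\max|\epsilon_\ell|\ge\sin\Theta$.

Raising the lightest mass adds a multiple of the identity to $B$, which increases the right side of Eqn. (29). We may therefore set that mass to zero. Now
$$\det B=|U_{e1}|^2m_2^2m_3^2+|U_{e2}|^2m_1^2m_3^2+|U_{e3}|^2m_1^2m_2^2,\qquad\mathrm{tr}\,B=\sum_i(1-|U_{ei}|^2)m_i^2 ,$$
which gives
$$\sin\Theta\ge\frac{2c_{12}c_{13}\sqrt r}{c_{13}^2+r}\quad\text{(NH)},\qquad\sin\Theta\ge\frac{2s_{13}}{(1+s_{13}^2)\sqrt{1+|r|}}\quad\text{(IH)}.$$
The first bound exceeds $0.25$ under LMA and $0.16$ under Dark-LMA. The second exceeds $0.27$.

For the patterns (2) one can say more. Eqn. (8) is the quadratic
$$(1+\epsilon)H_{\tau\tau}\sigma^2-(2+\epsilon)|H_{\mu\tau}|\sigma+H_{\mu\mu}=0 .$$
A real root requires $(2+\epsilon)^2\cos^2\Theta\ge4(1+\epsilon)$, that is, $|\epsilon|\ge|2+\epsilon|\sin\Theta$.

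**Result 5.** *Under LMA with either hierarchy, and under Dark-LMA with IH, every breaking of scaling has $\max|\epsilon_\ell|>0.25$. In these cases the three patterns require $\epsilon>2/3$ or $\epsilon<-2/5$. Under Dark-LMA with NH, $\max|\epsilon_\ell|>0.16$.*

## 4 Conclusions

Each single-row breaking of scaling amounts to a vanishing minor together with one reality condition. That condition fixes the phase of the scaling factor in terms of oscillation parameters, and the problem reduces to a polynomial of degree at most four. Table 3 collects the number of solutions. For values of $\delta$ not listed there we have not derived a count valid over all of Table 1, but Result 1 decides each point.

**Table 3.** Number of solutions, valid throughout the ranges of Table 1.

| | $b_1$ | $b_2$ | $b_3$ |
|---|---|---|---|
| LMA, NH | none | two if $\cos\delta\le-0.7$; none if $\cos\delta\ge0.01$ | two if $\cos\delta\ge0.7$; none if $\cos\delta\le-0.01$ |
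| LMA, IH | two for every $\delta$ | at least one if $\lvert\cos\delta\rvert\ge0.7$ | at least one if $\lvert\cos\delta\rvert\ge0.7$ |
| Dark-LMA, NH | two for every $\delta$ | two if $\cos\delta\le-0.7$ | two if $\cos\delta\ge0.7$ |
| Dark-LMA, IH | at least two if $\lvert\cos\delta\rvert\ge0.2$; none if $\lvert\cos\delta\rvert\le0.07$ | at least one if $\lvert\cos\delta\rvert\ge0.7$ | at least one if $\lvert\cos\delta\rvert\ge0.7$ |

Eleven of the twelve combinations are realized, compared with four in Ref. [15]. A confirmation of NH would therefore not rule out broken scaling, although the breaking cannot be small. At the present best fit only $b_2$ survives, and it predicts $(\sum m_i,|M_{ee}|)\simeq(72,\ 9)$ meV or $(78,\ 13)$ meV.

Under LMA, all three patterns require $\sum m_i>0.065$ eV. This lies just above the DESI DR2 limit of $0.064$ eV in $\Lambda$CDM, and well below the limit of $0.128$ eV obtained with evolving dark energy [19]. A limit below $0.065$ eV that is robust against the cosmological model would exclude all three patterns under LMA.
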